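\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}

\title{On the constant in the Dirichlet-Bohr radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet series, Bohr radius, Sidon constant, quadratic forms}

\begin{document}

\begin{abstract}
Let $L(x)$ be the largest $r$ such that
\[
\sum_{n\le x}|a_n|r^{\Omega(n)}\le\sup_{t\in\mathbb R}\Big|\sum_{n\le x}a_nn^{-it}\Big|
\]
for all complex numbers $a_n$. It is known that the quotient of $L(x)$ by $(\log x)^{1/4}x^{-1/8}$ stays between two positive constants. We prove that for all large $x$ it lies between $0.79$ and $0.81$. We also show that the products of two primes determine $L(x)$ up to a factor $1+O(x^{-1/24})$. The main ingredient is an inequality for quadratic forms on the polydisc, obtained by an iterated Gaussian rounding. Whether the quotient converges is left open.
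\end{abstract}

\maketitle

\section{Introduction}

\noindent While studying the absolute convergence of Dirichlet series, H.~Bohr \cite{Bo} found that a power series $\sum c_kz^k$ bounded by $1$ on the unit disc satisfies $\sum|c_k|3^{-k}\le1$. Boas and Khavinson \cite{BK} introduced the corresponding radius $K_n$ for the $n$-dimensional polydisc. Its order $\sqrt{(\log n)/n}$ was established in \cite{DFOOS}, and the leading constant was then shown to be $1$ in \cite{BPS}.

For Dirichlet polynomials the natural parameter is the length. Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. Carando, Defant, Garc\'{\i}a, Maestre and Sevilla-Peris \cite{CDGMS} defined the \emph{Dirichlet-Bohr radius} $L(J)$ of a finite set $J\subset\mathbb N$ as the largest $r\le 1$ for which
\[
\sum_{n\in J}|a_n|r^{\Omega(n)}\le\sup_{t\in\mathbb R}\Big|\sum_{n\in J}a_nn^{-it}\Big|
\]
holds for all coefficients. For $L(x)=L(\{n:n\le x\})$ their main theorem states that
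\begin{equation}\label{old}
c_1\frac{\sqrt[4]{\log x}}{x^{1/8}}\le L(x)\le c_2\frac{\sqrt[4]{\log x}}{x^{1/8}}
\end{equation}
with unspecified constants $c_1,c_2>0$. Their example yields $c_2=1+o(1)$. Their lower estimate loses a factor $3$ in the passage to homogeneous polynomials, and further factors in an inequality of Balasubramanian, Calado and Queff\'elec \cite{BCQ}. We know of no later sharpening of \eqref{old}.

The purpose of this note is to locate the constant. Theorem~\ref{main} shows that for large $x$ one can take $c_1=0.79$ and $c_2=0.81$. This falls short of an asymptotic formula: the two constants differ by less than $2.6$ per cent, but we do not prove that a limit exists.

The proof has three parts. First we remove the factor $3$, which leaves a problem on quadratic forms. Next, given a quadratic form, we construct a random point of the polydisc whose correlations follow the arguments of the coefficients. Finally we construct forms of small norm adapted to the hyperbola $pp'\le x$.

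The second part borrows several ideas. It starts from Haagerup's formula for the signs of complex Gaussian variables \cite{Ha}, and it uses the weak regularity argument of Frieze and Kannan \cite{FK}. The random point comes from an iteration of message passing type. Expanding such iterations over trees goes back to Bayati, Lelarge and Montanari \cite{BLM}; see \cite{DLS,GJKP} for matrices with little or no randomness. The use of martingale increments is modelled on Montanari's algorithm \cite{Mo}. We also compare the iterations for a matrix and its negative, and centre each message by a random variable attached to its sender. We recall similar devices from informal discussions of real quadratic forms with coefficients $\pm1$, and claim no priority for them. Everything we need about the iteration is proved below.

\subsection{Notations}
The symbols $O$, $o$ and $\ll$ have their usual meaning. We put $\sgn w=w/|w|$ and $\sgn0=0$. The primes are $p_1<p_2<\cdots$, and
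\[
N=\frac{2\sqrt x}{\log x}.
\]
By the prime number theorem there are $(u+o(1))N$ primes up to $u\sqrt x$, uniformly for bounded $u\ge0$.

For a holomorphic polynomial $f$ we write $\|f\|$ for its maximum modulus on the closed unit polydisc. By Bohr's lemma the substitution $z_j=p_j^{-s}$ identifies such polynomials isometrically with Dirichlet polynomials, and $\Omega$ becomes the degree.

Quadratic forms are always written as $P(z)=\sum_{i,j}b_{ij}z_iz_j$ with $b_{ij}=b_{ji}$. Thus $\sum|b_{ij}|$ is the sum of the moduli of the coefficients. By polarization,
\begin{equation}\label{pol}
\Big|\sum b_{ij}u_iv_j\Big|\le2\|P\|\max_i|u_i|\max_j|v_j|.
\end{equation}
Hence Littlewood's mixed inequality and Grothendieck's inequality (see \cite{DJT}) give an absolute constant $C$ such that
\begin{align}
\Big|\sum b_{ij}e_{ij}\Big|&\le C\|P\|\max_i\Big(\sum_j|e_{ij}|^2\Big)^{1/2},\label{lit}\\
\Big|\sum b_{ij}\,\E X_iX_j'\Big|&\le C\|P\|\max_i\|X_i\|_2\max_j\|X_j'\|_2\label{gro}
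\end{align}
for all matrices $(e_{ij})$ and all square integrable random variables $X_i,X'_j$. By symmetry, \eqref{lit} also holds with columns in place of rows.

\section{Main result}

\noindent For $x\ge4$ let $S(x)$ be the least constant such that $\sum|a_n|\le S(x)\|D\|$ for every Dirichlet polynomial $D=\sum a_nn^{-s}$ supported on the integers $n\le x$ with $\Omega(n)=2$.

\begin{theorem}\label{main}
For all sufficiently large $x$,
\[
0.79\,\frac{\sqrt[4]{\log x}}{x^{1/8}}\le L(x)\le0.81\,\frac{\sqrt[4]{\log x}}{x^{1/8}}.
\]
More precisely, $L(x)=\big(1+O(x^{-1/24})\big)S(x)^{-1/2}$ and
\begin{equation}\label{sidon}
1.078\le\liminf_{x\to\infty}\frac{S(x)}{\sqrt N}\le\limsup_{x\to\infty}\frac{S(x)}{\sqrt N}\le1.133.
\end{equation}
\end{theorem}

\noindent The first assertion follows from the other two, because
\[
(2\cdot1.133^2)^{-1/4}>0.79\qquad\text{and}\qquad(2\cdot1.078^2)^{-1/4}<0.81.
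\]

\subsection{Reduction}
We begin with an asymptotically lossless version of \cite[Proposition~2.2]{CDGMS}.

\begin{proposition}\label{reduction}
We have $\big(1-O(x^{-1/24})\big)S(x)^{-1/2}\le L(x)\le S(x)^{-1/2}$.
\end{proposition}

\begin{proof}
The second inequality is immediate. Put $r=S(x)^{-1/2}$. It is shown in the proof of \cite[Theorem~2.1]{CDGMS} that $r\ll(\log x)^{1/4}x^{-1/8}$. Let $f=a_1+f_1+f_2+\cdots$ be the homogeneous expansion of a Dirichlet polynomial of length $x$ with $\|f\|\le1$, and put $\delta=1-|a_1|$. Carath\'eodory's inequality, applied to the functions $\lambda\mapsto f(\lambda z)$, gives $\|f_d\|\le2\delta$ for all $d\ge1$. Write $|g|_1$ for the sum of the moduli of the coefficients of $g$.

Split $f_2=f_2'+f_2''$, where $f_2''$ collects the terms with a prime factor at most $x^{1/4}$. If the variables belonging to these primes are set equal to zero in $f$, what remains has degree at most $3$. Its even part is $a_1+f_2'$. Therefore
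\[
|a_1|+\|f_2'\|=\|a_1+f_2'\|\le1,
\]
and so $r^2|f_2'|_1\le\delta$. By \eqref{lit} for rows and for columns, $|f_2''|_1\ll x^{1/8}\delta$.

For each fixed $d$, \cite[Theorem~1.4]{BCQ} (see also \cite[Proposition~2.3]{CDGMS}) gives
\[
|f_d|_1\ll x^{\frac{d-1}{2d}}(\log x)^{-\frac{d-1}2}\|f_d\|.
\]
We use this for $d=3,4$. We also have $|f_1|_1=\|f_1\|$, and $|f_d|_1\le\sqrt x\,\|f_d\|$ for all $d$ by the Cauchy-Schwarz inequality. Altogether,
\begin{align*}
\sum_{1<n\le x}|a_n|r^{\Omega(n)}
&\le\delta+\delta\, O\Big(r+r^2x^{1/8}+\frac{r^3x^{1/3}}{\log x}+r^4x^{3/8}+\sqrt x\sum_{d\ge5}r^d\Big)\\
&\le(1+C'x^{-1/24})\delta
\end{align*}
for large $x$, with an absolute constant $C'$. Hence $L(x)\ge r/(1+C'x^{-1/24})$.
\end{proof}

\subsection{The tool}
For $0\le t\le1$ let
\[
\rho(t)=t\int_0^{\pi/2}\frac{\cos^2\varphi\,d\varphi}{\sqrt{1-t^2\sin^2\varphi}}
=\frac\pi4\,t\,{}_2F_1\big(\tfrac12,\tfrac12;2;t^2\big).
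\]
Haagerup's formula \cite{Ha} states that $\E\,\sgn w\,\overline{\sgn w'}=\rho(t)$ whenever $(w,w')$ is a complex Gaussian vector with standard components and $\E w\overline{w'}=t$. For $0<q<1$ put
\[
\psi_q(t)=\rho(1-q+qt)-\rho(qt).
\]
The Taylor coefficients of $\rho$ are nonnegative, hence so are those of $\psi_q$.

We call a pair $(\alpha,q)$ \emph{admissible} if it equals $(0,1)$, or if $0<q<1$ and there is $\tau\in(0,1)$ with
\begin{equation}\label{adm}
\tau\psi_q'(\tau)<\psi_q(\tau),\qquad
0\le\alpha<\sqrt{\tau\psi_q(\tau)}+\int_\tau^1\sqrt{\psi_q'(t)}\,dt.
\end{equation}
The lower estimate for $L(x)$ rests on the following sharpening of \eqref{lit} for matrices with small entries.

\begin{proposition}\label{tool}
Fix $K>0$ and a finite set of admissible pairs. Let $(\alpha_i,q_i)$, $1\le i\le n$, belong to this set, and let $Y$ be a complex $n\times n$ matrix with $|Y_{ij}|\le K/\sqrt n$ and $\sum_j|Y_{ij}|^2\le1$ for all $i$. Then every quadratic form $P$ on $\mathbb C^n$ satisfies
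\[
\sqrt\pi\,\Big|\sum_{i,j}b_{ij}\sqrt{q_i}\,Y_{ij}\,\alpha_j\Big|\le(1+o(1))\|P\|.
\]
Here $o(1)$ tends to $0$ as $n\to\infty$, at a rate depending only on $K$ and the finite set.
\end{proposition}

We need two lemmas. Let $W=(\xi,h_1,\dots,h_m)$ be a vector of independent standard complex Gaussian variables, and put $\langle\Phi,\Psi\rangle=\E\Phi(W)\overline{\Psi(W)}$. In this subsection a \emph{polynomial} on $\mathbb C^{m+1}$ is a polynomial in the coordinates and their conjugates. A function $\Phi$ is \emph{equivariant} if $\Phi(\lambda w)=\lambda\Phi(w)$ for $|\lambda|=1$. Note that $\E\Phi(W)\Psi(W)=0$ when $\Phi,\Psi\in L^2$ are both equivariant.

For $0\le r\le m$ let $V_r$ be the space of equivariant $L^2$ functions of $\xi,h_1,\dots,h_r$ whose integral with respect to $\xi$ vanishes identically. These spaces increase with $r$ and have infinite dimension. The orthogonal projection onto $V_r$ maps polynomials to polynomials, so the polynomials in $V_r$ are dense in $V_r$. Finally, let
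\[
F_q=\sgn\Big(\sqrt{1-q}\,\xi+\sqrt{q/m}\,(h_1+\dots+h_m)\Big).
\]
Since $\E|\xi|=\sqrt\pi/2$, we have
\begin{equation}\label{beta}
\langle F_q,h_r\rangle=\tfrac12\sqrt{\pi q/m}\qquad(1\le r\le m).
\end{equation}

\begin{lemma}\label{scheme}
Let $(\alpha,q)$ be admissible. For every sufficiently large $m$ there are orthonormal polynomials $G_1,\dots,G_m$ with $G_r\in V_{r-1}$ and
\[
m^{-1/2}\sum_{r=1}^m\langle F_q,G_r\rangle\ge\alpha.
\]
\end{lemma}

\begin{proof}
For $(\alpha,q)=(0,1)$ take any orthonormal polynomials in $V_0$. Otherwise let $\tau$ be as in \eqref{adm}, and put $\psi=\psi_q$ and $s=\lfloor\tau m\rfloor$. The projection of $F_q$ onto $V_r$ is
\[
M_r=\E[F_q\mid\xi,h_1,\dots,h_r]-\E[F_q\mid h_1,\dots,h_r].
\]
By Haagerup's formula the two conditional expectations have squared norms $\rho(1-q+qr/m)$ and $\rho(qr/m)$. Hence $\|M_r\|_2^2=\psi(r/m)$. Consider the unit vector
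\[
g=\sqrt{\frac{s+1}m}\,\frac{M_s}{\|M_s\|_2}
+\frac1{\sqrt m}\sum_{r=s+1}^{m-1}\frac{M_r-M_{r-1}}{\|M_r-M_{r-1}\|_2}.
\]
By the Cauchy-Schwarz inequality,
\begin{align*}
\langle F_q,g\rangle
&=\sqrt{\tfrac{s+1}m\psi(\tfrac sm)}+\sum_{r=s+1}^{m-1}\sqrt{\tfrac1m\big(\psi(\tfrac rm)-\psi(\tfrac{r-1}m)\big)}\\
&\ge\sqrt{\tau\psi(\tfrac sm)}+\int_\tau^{1-1/m}\sqrt{\psi'(t)}\,dt,
\end{align*}
and this exceeds $\alpha$ for large $m$.

We claim that for $0\le r<m$ the projection of $g$ onto $V_r$ has squared norm at least $(r+1)/m$. For $r\ge s$ there is equality. For $r<s$ the squared norm is $\frac{s+1}m\psi(r/m)/\psi(s/m)$, so it suffices that $\psi(t)/(t+1/m)$ decreases on $[0,\tau]$. This holds for large $m$, because $(t+1/m)\psi'(t)-\psi(t)$ is increasing and is negative at $\tau$.

Now suppose that $0\le r<m$ and that orthonormal vectors $G_l\in V_{l-1}$, $l\le r$, have been chosen with $\langle g,G_l\rangle=m^{-1/2}$. Their orthogonal complement in $V_r$ has infinite dimension, and by the claim the projection of $g$ onto it has norm at least $m^{-1/2}$. So it contains a unit vector $G_{r+1}$ with $\langle g,G_{r+1}\rangle=m^{-1/2}$. After $m$ steps there is equality in Bessel's inequality, and thus $g=m^{-1/2}\sum_rG_r$.

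Finally, approximate each $G_r$ by a polynomial in $V_{r-1}$ and apply the Gram-Schmidt process in the order $r=1,\dots,m$. If the approximation is close enough, the modulus of $m^{-1/2}\sum_r\langle F_q,G_r\rangle$ still exceeds $\alpha$. Multiplying all $G_r$ by one unimodular constant makes this sum positive.
\end{proof}

We next describe the iteration. Fix $m$ and finitely many orthonormal systems $(G_r)_{r\le m}$ of polynomials with $G_r\in V_{r-1}$. To each $j\le n$ assign one of them, denoted by $(G_{j,r})_r$. Let $Y$ be an $n\times n$ matrix such that, as $n\to\infty$,
\begin{equation}\label{flat}
Y_{ij}=O(n^{-1/2}),\qquad\sum_j|Y_{ij}|^2=1,\qquad
\max_{|u_i|,|v_j|\le1}\Big|\sum_{i,j}Y_{ij}u_iv_j\Big|=o(n^{3/2}).
\end{equation}
Take independent standard complex Gaussian variables $\xi_1,\dots,\xi_n$, and define recursively in $r$
\begin{equation}\label{iter}
h_{i,r}=\sum_{j=1}^nY_{ij}\,\overline{G_{j,r}(\xi_j,h_{j,1},\dots,h_{j,r-1})}.
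\end{equation}
Put $W_i=(\xi_i,h_{i,1},\dots,h_{i,m})$, and let $W_i^-$ be defined in the same way from $-Y$.

An array $(e_i)$ or $(e_{ij})$ depending on $n$ is called \emph{negligible} if its entries are uniformly bounded and the average of their moduli tends to $0$.

\begin{lemma}\label{moments}
Assume \eqref{flat}.
\begin{enumerate}
\item For every polynomial $\Phi$, the array $\E\Phi(W_i)-\E\Phi(W)$ is negligible.
\item For equivariant polynomials $\Phi$ and $\Psi$,
\begin{multline*}
\tfrac12\big(\E\Phi(W_i)\Psi(W_j)-\E\Phi(W_i^-)\Psi(W_j^-)\big)\\
=Y_{ij}\sum_r\langle\Phi,h_r\rangle\langle\Psi,G_{j,r}\rangle
+Y_{ji}\sum_r\langle\Psi,h_r\rangle\langle\Phi,G_{i,r}\rangle
+\frac{R_{ij}+e_{ij}}{\sqrt n},
\end{multline*}
where $(e_{ij})$ is negligible and $R_{ij}$ is a sum of $O(1)$ products $u_iv_j$ with $u_i,v_j=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: expansion over trees.}
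Write each polynomial as a sum of terms, each of which is a coefficient $\phi(\xi)$ times a product of factors $h_r$ and $\overline{h_r}$. For $G_{j,r}$ all coefficients have mean zero, since $G_{j,r}\in V_{r-1}$. Allowing zero coefficients, we use the same list of products for all $j$. Draw a term of $\Phi$ as a root with one child for each factor, substitute \eqref{iter} for each factor, and repeat. The process ends after at most $m$ generations and gives
\begin{equation}\label{tree}
\Phi(W_i)=\sum_T\sum_\ell\ \prod_{v\in T}\phi_{v,\ell(v)}(\xi_{\ell(v)})
\prod_{v\ne\mathrm{root}}Y^{(v)}_{\ell(v')\ell(v)}.
\end{equation}
Here $T$ runs over a finite list of rooted trees independent of $n$. The map $\ell$ runs over all labellings of the vertices by $1,\dots,n$ which give the root the label $i$. The vertex $v'$ is the parent of $v$, and $Y^{(v)}$ is $Y$ or $\overline Y$. The polynomials $\phi_{v,l}$ belong to a fixed finite set, and they have mean zero unless $v$ is the root. For $i\ne j$ the product $\Phi(W_i)\Psi(W_j)$ has the same form, with two trees whose roots are labelled $i$ and $j$.

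Fix a tree, or a pair of trees, with $k$ non-root vertices in all. Sort the labellings by the partition $\mathcal P$ of the vertices into classes of equal label. Call a class \emph{free} if it contains no root, and let $f$ be the number of free classes. The expectation of the term belonging to $\ell$ is
\begin{equation}\label{term}
\prod_{B\in\mathcal P}\Big(\E\prod_{v\in B}\phi_{v,\ell(B)}(\xi)\Big)
\prod_{v\text{ not a root}}Y^{(v)}_{\ell(v')\ell(v)}.
\end{equation}
It vanishes if some free class is a singleton. We discard such partitions, so that $2f\le k$. Let $t_{\mathcal P}$ be the sum of \eqref{term} over all $n^f$ choices of labels for the free classes, distinct or not. It is a function of the root labels. We have $t_{\mathcal P}=O(n^{f-k/2})$, and the true contribution of $\mathcal P$ differs from $t_{\mathcal P}$ by $O(n^{f-1-k/2})$.

Identifying the vertices in each class gives a multigraph $\Gamma$ with $k$ edges. Call an edge \emph{simple} if it joins two different classes and no other edge joins these two classes. We claim:
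\begin{quote}
$(*)$ If $\Gamma$ has a simple edge with at least one free end, then $n^{k/2-f}t_{\mathcal P}$ is negligible.
\end{quote}
Indeed, the average of its modulus equals an average, over the labels of all classes, of $n^{k/2}$ times \eqref{term} times a unimodular factor depending only on the root labels. Freeze all labels except the labels $l,l'$ of the ends of the simple edge. What is left has the form $n^{-2}\sum_{l,l'}\sqrt n\,Y^{(v)}_{ll'}u_lu'_{l'}$ with bounded $u$ and $u'$. This is $o(1)$ by \eqref{flat}.

\smallskip
\emph{Step 2: one root.}
Partitions with $2f<k$ contribute $O(n^{-1/2})$. If $2f=k$, the root is alone in its class and all other classes are pairs. The graph $\Gamma$ is connected and has $f+1$ vertices and $2f$ edges. If it has no simple edge, it is therefore a tree with every edge doubled. In that case we call $\mathcal P$ \emph{regular}.

A partition with $2f=k$ is regular if and only if the two members of each pair have their parents in one class. Indeed, this condition excludes simple edges. Conversely, direct all edges from parent to child. Each pair has two incoming edges and the root has none. In a doubled tree the neighbours of the root thus receive both incoming edges from the root. All their other edges are outgoing, and we continue by induction on the distance from the root.

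Let $\Lambda_i(\Phi)$ be the sum of $t_{\mathcal P}$ over all trees in \eqref{tree} and all regular partitions. By $(*)$, the array $\E\Phi(W_i)-\Lambda_i(\Phi)$ is negligible. So (1) will follow once we show that
\begin{equation}\label{Lambda}
\Lambda_i(\Phi)=\E\Phi(W)+o(1)\qquad\text{uniformly in }i.
\end{equation}

\smallskip
\emph{Step 3: proof of \eqref{Lambda}.}
Attach an independent standard complex Gaussian variable $\xi_\omega$ to every nonempty finite word $\omega$ in the letters $1,\dots,n$. If $\omega$ ends with the letter $i$, put
\[
\tilde h_{\omega,r}=\sum_jY_{ij}\,\overline{G_{j,r}(\xi_{\omega j},\tilde h_{\omega j,1},\dots,\tilde h_{\omega j,r-1})},
\qquad\widetilde W_\omega=(\xi_\omega,\tilde h_{\omega,1},\dots,\tilde h_{\omega,m}).
\]
Then $\Phi(\widetilde W_i)$ has the expansion \eqref{tree}, except that the Gaussian variable at $v$ is indexed by the word of labels on the path from the root to $v$. Singleton free classes again give zero, and partitions with $2f<k$ again give $O(n^{-1/2})$. If $2f=k$, the expectation vanishes unless the two members of each pair have the same word. By Step 2 this happens exactly for regular partitions, and then the expectation is \eqref{term}. Hence
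\[
\E\Phi(\widetilde W_i)=\Lambda_i(\Phi)+O(n^{-1/2}).
\]

It remains to check, by induction on $r$, that the moments of $(\xi_i,\tilde h_{i,1},\dots,\tilde h_{i,r})$ tend to those of $(\xi,h_1,\dots,h_r)$, uniformly in $i$. The vector $(\tilde h_{i,s})_{s\le r}$ is independent of $\xi_i$. It is the sum over $j$ of the independent centred vectors $Y_{ij}\big(\overline{G_{j,s}(\widetilde W_{ij})}\big)_{s\le r}$, and $\widetilde W_{ij}$ has the law of $\widetilde W_j$. By the induction hypothesis the variables $X_s=G_{j,s}(\widetilde W_{ij})$, $s\le r$, have bounded moments, and
\[
\E X_s\overline{X_{s'}}\to\delta_{ss'},\qquad\E X_sX_{s'}\to0,
\]
uniformly in $j$. By \eqref{flat}, the second moments of the sum have the required limits, and its cumulants of any fixed order at least $3$ are $O(n^{-1/2})$. This proves \eqref{Lambda}.

\smallskip
\emph{Step 4: two roots.}
Replacing $Y$ by $-Y$ multiplies \eqref{term} by $(-1)^k$. So only odd $k$ occur in (2), and $2f\le k-1$. The left side of (2) is therefore $O(n^{-1/2})$. This is also true for $i=j$, by the expansion of $\Phi\Psi$ with one root, so the diagonal can be absorbed in $e_{ij}$. Let $i\ne j$. Only partitions with $k=2f+1$ matter, and by $(*)$ we may assume that no simple edge has a free end.

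Choose a spanning forest of $\Gamma$ with two components, one for each root. It has $f$ edges. Each of them has a free end, and so has a parallel edge. This accounts for all edges of $\Gamma$ but one. If the remaining edge does not join the two components, then $t_{\mathcal P}$ factors as $n^{-1/2}u_iv_j$ with bounded $u$ and $v$. These terms make up $R_{ij}$.

Otherwise the remaining edge is simple, so it joins the two root classes. Its child end is a non-root vertex $v$ in a root class. As the free classes contain at least $2f=k-1$ vertices, $v$ is the only such vertex and all free classes are pairs. In particular the parent of $v$ is the other root. Suppose that $v$ is a child of the root labelled $i$ and has itself the label $j$; the other case is symmetric.

Detach the subtree at $v$ from the first tree and attach it to the second, identifying $v$ with the root. Then $\mathcal P$ becomes a pair of regular partitions of the two new trees, and every such pair arises exactly once. If $v$ stands for a factor $h_r$, its edge carries $Y_{ij}$ and its subtree runs through the expansion of $\overline{G_{j,r}}$. Removing one factor $h_r$ in all possible ways amounts to differentiating $\Phi$. The factors $\overline{h_r}$ are treated likewise. So the partitions in question contribute
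\[
Y_{ij}\sum_r\Lambda_i\Big(\frac{\partial\Phi}{\partial h_r}\Big)\Lambda_j\big(\overline{G_{j,r}}\,\Psi\big)
+\overline{Y_{ij}}\sum_r\Lambda_i\Big(\frac{\partial\Phi}{\partial\overline{h_r}}\Big)\Lambda_j\big(G_{j,r}\Psi\big).
\]
Now apply \eqref{Lambda}. Gaussian integration by parts gives $\E\frac{\partial\Phi}{\partial h_r}(W)=\langle\Phi,h_r\rangle$, and $\E G_{j,r}(W)\Psi(W)=0$ by equivariance. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tool}]
It suffices to treat an arbitrary sequence of data with $n\to\infty$ and $\|P\|=1$. Apply Lemma~\ref{scheme} with one value of $m$ to all the given pairs, and let $(G_{j,r})_r$ be the system obtained for $(\alpha_j,q_j)$. After multiplying the columns of $Y$ by numbers in $[0,1]$, we may assume that
\begin{equation}\label{alpha}
\alpha_j=m^{-1/2}\sum_r\langle F_{q_j},G_{j,r}\rangle.
\end{equation}

We first reduce to the case \eqref{flat}, following \cite{FK}. Put $\eta=(\log n)^{-1/4}$. Given a partition of the columns, let $Y'$ be obtained by averaging each row of $Y$ over each class. Start with the trivial partition. If there are sets $I,J$ with $|\sum_{I\times J}(Y-Y')_{ij}|>\eta n^{3/2}$, refine the partition by $J$. By the Cauchy-Schwarz inequality and orthogonality, $\sum|Y'_{ij}|^2$ then increases by at least $\eta^2n$. This sum never exceeds $n$, so the process stops with at most $2^{\sqrt{\log n}}$ classes.

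The final $Y'$ is a sum of that many matrices of rank one with entries $O(n^{-1/2})$. By \eqref{pol} it contributes $o(1)$ to the sum to be estimated. So we may replace $Y$ by $Y-Y'$, which satisfies the first and third conditions in \eqref{flat} and has rows of norm at most $1$. To make these norms equal to $1$, pass to
\[
\begin{pmatrix}Y&\Delta H\\H&0\end{pmatrix},
\]
where $H$ is the unitary $n\times n$ Fourier matrix and $\Delta$ is a suitable diagonal matrix with entries in $[0,1]$. We regard $P$ as a form in $2n$ variables, give the new indices any of the pairs, and rename $2n$ as $n$. Now \eqref{flat} holds.

Next we observe that
\begin{equation}\label{negl}
n^{-1/2}\sum b_{ij}e_{ij}=o(1)\qquad\text{for every negligible array }(e_{ij}).
\end{equation}
Indeed, outside a set of $o(n)$ rows, all rows of $e$ have norm $o(\sqrt n)$ uniformly. The exceptional rows form a matrix whose columns have norm $o(\sqrt n)$. So \eqref{lit} applies to both parts.

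Let $0<\varepsilon<1$. Let $\Phi_i$ be the orthogonal projection of $F_{q_i}$ onto the polynomials of degree at most $d$. We fix $d$ larger than the degrees of all $G_{j,r}$, and so large that $\|F_{q_i}-\Phi_i\|_2\le\varepsilon$ for all $i$. The $\Phi_i$ are equivariant, there are only finitely many different ones, and \eqref{beta} and \eqref{alpha} hold with them in place of the $F_{q_i}$.

The functions $|F_{q_i}-\Phi_i|^2$ have polynomial growth and are continuous almost everywhere. By the method of moments, any random vector $X$ for which sufficiently many moments are sufficiently close to those of $W$ satisfies $\|F_{q_i}(X)-\Phi_i(X)\|_2\le2\varepsilon$. By Lemma~\ref{moments}(1), applied to $Y$ and to $-Y$, this is true for $X=W_i$ and $X=W_i^-$ whenever $i$ belongs to a certain set $I$ of $n-o(n)$ indices.

Put $z_i=F_{q_i}(W_i)$ and $z_i^-=F_{q_i}(W_i^-)$ for $i\in I$, and $z_i=z_i^-=0$ otherwise. Both random points lie in the closed polydisc, so
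\[
\tfrac12\big|\E P(z)-\E P(z^-)\big|\le1.
\]
By \eqref{gro}, replacing $F_{q_i}$ by $\Phi_i$ changes the left side by $O(\varepsilon)$, with an absolute constant. Now apply Lemma~\ref{moments}(2) to each of the finitely many pairs $(\Phi_i,\Phi_j)$. The terms $R_{ij}$ contribute $O(n^{-1/2})$ by \eqref{pol}, and the terms $e_{ij}$ contribute $o(1)$ by \eqref{negl}. In view of \eqref{beta} and \eqref{alpha} we obtain
\[
\frac{\sqrt\pi}2\Big|\sum_{i,j\in I}b_{ij}\big(\sqrt{q_i}\,Y_{ij}\alpha_j+\sqrt{q_j}\,Y_{ji}\alpha_i\big)\Big|\le1+O(\varepsilon)+o(1).
\]
By \eqref{negl} the restriction to $I$ may be dropped. Since $b$ is symmetric and $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proofs}
By Proposition~\ref{reduction}, only \eqref{sidon} remains to be shown.

\begin{proof}[Proof of the lower estimate for $L(x)$]
We prove the last inequality in \eqref{sidon}. First we list some admissible pairs. Since $\psi_q'$ has nonnegative Taylor coefficients, $s\mapsto\sqrt{\psi_q'(e^s)}$ is increasing and convex. Jensen's inequality and the concavity of the logarithm give
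\[
\int_a^b\sqrt{\psi_q'(t)}\,dt\ge(b-a)\sqrt{\psi_q'(\sqrt{ab})}.
\]
We use this on the three intervals with endpoints $\tau,\tau^{1/3},\tau^{1/9},1$. The values needed are given by
\[
\rho(t)=\frac{\mathbf E(t)-(1-t^2)\mathbf K(t)}t,\qquad
\rho'(t)=\frac{\mathbf K(t)-\mathbf E(t)}{t^2},
\]
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $t$. In the following table $\psi=\psi_{q_k}$. The column $\tau\psi'(\tau)$ contains upper bounds, and the next four columns contain lower bounds.
\[
\begin{array}{c|cc|c|cccc|c}
k&q_k&\tau&\tau\psi'(\tau)&\psi(\tau)&\psi'(\tau^{2/3})&\psi'(\tau^{2/9})&\psi'(\tau^{1/18})&\alpha_k^2\\\hline
0&0.45&0.97&0.605&0.6116&0.707&0.944&1.251&0.6355\\
1&0.50&0.95&0.517&0.5548&0.632&0.888&1.225&0.5915\\
2&0.60&0.92&0.425&0.4459&0.557&0.847&1.243&0.4994\\
3&0.75&0.86&0.256&0.2753&0.388&0.697&1.165&0.3460\\
4&0.90&0.80&0.100&0.1082&0.180&0.423&0.897&0.1620
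\end{array}
\]
The last column defines $\alpha_k$, and the other columns show that $(\alpha_k,q_k)$ satisfies \eqref{adm}. We add the pair $(\alpha_5,q_5)=(0,1)$.

The points $\frac{16}{25},\frac45,1,\frac54,\frac{25}{16}$ divide $(0,\infty)$ into six intervals $I_0,\dots,I_5$, numbered from left to right and open on the left. For $u\in I_k$ put $\alpha(u)=\alpha_k$ and $q(u)=q_k$. We define a function $\theta$ on $\{uv\le1\}$ with
\[
\theta(u,v)+\theta(v,u)=1.
\]
It is enough to specify it on $I_k\times I_l$ for $k\ge l$. It has the constant values
\[
\theta_{kk}=\tfrac12,\quad\theta_{21}=0.57,\quad\theta_{31}=0.70,\quad\theta_{32}=0.64,\quad\theta_{41}=0.86,\quad\theta_{50}=1
\]
on the corresponding rectangles, and we write $\theta_{lk}=1-\theta_{kl}$. On $I_k\times I_0$, for $1\le k\le4$, it is the affine function of $u$ with the values $\theta_k^-$ and $\theta_k^+$ at the left and right ends of $I_k$; these are listed below. No other rectangle meets $\{uv\le1\}$.

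We claim that for all $u>0$
\begin{equation}\label{row}
A(u):=\int_0^{\min(1/u,\,25/16)}\frac{\theta(u,v)^2}{\alpha(v)^2}\,dv\le1.008\,q(u).
\end{equation}
The numbers $\mu_l=|I_l|/\alpha_l^2$, $0\le l\le4$, are at most
\[
1.0071,\quad0.2705,\quad0.4005,\quad0.7226,\quad1.93.
\]
On $I_5$ we have $A\le\mu_0$. On $I_0$,
\[
A=\frac{\mu_0}4+\sum_{l=1}^4\frac{\mu_l}3\Big((1-\theta_l^-)^2+(1-\theta_l^-)(1-\theta_l^+)+(1-\theta_l^+)^2\Big).
\]
Let $1\le k\le4$. The map $u\mapsto1/u$ takes the interior of $I_k$ onto that of $I_{5-k}$. So on $I_k$ the function $A$ is the sum of a constant, the square of an affine function, and a positive multiple of $1/u$. It is therefore convex, and its limits at the two ends are
\[
\mu_0(\theta_k^-)^2+\sum_{l=1}^{5-k}\mu_l\theta_{kl}^2
\qquad\text{and}\qquad
\mu_0(\theta_k^+)^2+\sum_{l=1}^{4-k}\mu_l\theta_{kl}^2.
\]
These formulas give the following bounds, which prove \eqref{row}.
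\[
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
\theta_k^-&&0.507&0.566&0.675&0.837&\\
\theta_k^+&&0.543&0.643&0.786&0.949&\\\hline
\sup_{I_k}A\le&0.4531&0.5037&0.6044&0.7555&0.9070&1.0071\\
1.008\,q_k&0.4536&0.5040&0.6048&0.7560&0.9072&1.0080
\end{array}
\]

Now let $P$ be a quadratic form with $b_{ij}=0$ unless $p_ip_j\le x$. Put $u_i=p_i/\sqrt x$ and $\sigma=1.133$. Fix $B\ge2$, and let $n\sim BN$ be the number of indices with $u_i\le B$. For $i,j\le n$ define
\[
Y_{ij}=\frac{2\,\theta(u_i,u_j)\,\overline{\sgn b_{ij}}}{\sigma\sqrt{\pi Nq(u_i)}\;\alpha(u_j)}
\qquad\text{if }u_iu_j\le1\text{ and }u_j\notin I_5,
\]
and $Y_{ij}=0$ otherwise. These entries are $O(n^{-1/2})$. The integrands in \eqref{row} have uniformly bounded variation. So the prime number theorem gives, uniformly in $i$,
\[
\sum_j|Y_{ij}|^2\le\frac{4A(u_i)}{\pi\sigma^2q(u_i)}+o(1)\le\frac{4.032}{\pi\sigma^2}+o(1).
\]
As $\pi\sigma^2>4.0328$, this is less than $1$ for large $x$. Recall that $\theta(u,v)=0$ for $v\in I_5$. By the symmetry of $b$ and Proposition~\ref{tool},
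\[
\frac1{\sigma\sqrt N}\sum_{i,j\le n}|b_{ij}|
=\sqrt\pi\sum_{i,j\le n}b_{ij}\sqrt{q(u_i)}\,Y_{ij}\,\alpha(u_j)\le(1+o(1))\|P\|.
\]
A row of $b$ with $u_i>B$ has at most $(1+o(1))N/B$ nonzero entries. By \eqref{lit} and symmetry, the moduli of the entries not yet counted add up to at most $(2C+o(1))\sqrt{N/B}\,\|P\|$. Hence $\limsup S(x)/\sqrt N\le\sigma+2C/\sqrt B$, and we let $B\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper estimate for $L(x)$]
We prove the first inequality in \eqref{sidon}. Let $\chi>0$ be continuous on an interval $[0,B]$. Let $\kappa\ge0$ be a symmetric Riemann integrable function on $[0,B]^2$ which vanishes for $uv>1$ and satisfies $\int_0^B\kappa(u,v)\,dv\le1$ for all $u$. We first show that
\begin{equation}\label{variational}
\liminf_{x\to\infty}\frac{S(x)}{\sqrt N}\ge
\frac{\iint\chi(u)\chi(v)\sqrt{\kappa(u,v)}\,du\,dv}{\int\chi(u)^2\,du}.
\end{equation}
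We use Kahane's theorem \cite{Ka}: there are polynomials $Q_l(z)=\sum_{0\le\nu<l}c_{l,\nu}z^\nu$ with $|c_{l,\nu}|=1$ such that $|Q_l|=(1+o(1))\sqrt l$ uniformly on the unit circle as $l\to\infty$. We put $Q_0=0$.

Divide $(0,B]$ into intervals $\Delta_a$ of equal length $\delta$. Let $\chi_a$ be a value of $\chi$ on $\Delta_a$, and let $\kappa_{ab}$ be the infimum of $\kappa$ on $\Delta_a\times\Delta_b$. For some integer $k\sim\delta N$ we can choose $k$ primes in each interval $\sqrt x\,\Delta_a$. Denote their variables by $z_{a,s}$, $0\le s<k$. Put
\[
l_{ab}=\lfloor k\delta\kappa_{ab}\rfloor,\qquad d_{ab}=\sum_{b'<b}l_{ab'},\qquad\zeta=e^{2\pi i/k},
\]
and note that $\sum_bl_{ab}\le k$. Consider
\[
P(z)=\frac1k\sum_{a,b}\sum_{s,t}\chi_a\chi_b\,\zeta^{d_{ab}s+d_{ba}t}\,Q_{l_{ab}}(\zeta^{s+t})\,z_{a,s}z_{b,t}.
\]
The matrix of this form is symmetric. If $l_{ab}>0$, then $uv\le1$ on $\Delta_a\times\Delta_b$, so $P$ is a Dirichlet polynomial of length at most $x$. The moduli of its coefficients add up to
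\[
(1+o(1))\,k\sqrt{k\delta}\,\sum_{a,b}\chi_a\chi_b\sqrt{\kappa_{ab}}.
\]
On the other hand, with $\hat z_a(\nu)=k^{-1/2}\sum_sz_{a,s}\zeta^{\nu s}$,
\[
P(z)=\sum_{a,b}\sum_{0\le\nu<l_{ab}}c_{l_{ab},\nu}\;\chi_a\hat z_a(d_{ab}+\nu)\;\chi_b\hat z_b(d_{ba}+\nu).
\]
For fixed $a$ the frequencies $d_{ab}+\nu$ are distinct modulo $k$. The Cauchy-Schwarz inequality and Parseval's identity give $\|P\|\le k\sum_a\chi_a^2$. Letting first $x\to\infty$ and then $\delta\to0$, we obtain \eqref{variational}.

Now take $B=4/3$ and $c=3/4$. Let $\chi=1$ on $[0,c]$, and for $c\le u\le B$ put
\[
\chi(u)=\frac54-\frac u3,\qquad w(u)=1-\frac{25}{48}\Big(\frac1u-c^3u^2\Big).
\]
Then
\[
\omega:=\int_c^Bw(u)\,du=\frac7{12}-\frac{25}{48}\Big(\log\frac{16}9-\frac{1-c^6}3\Big)=0.42637\ldots
\]
Define the symmetric function $\kappa$ by
\[
\kappa(u,v)=\begin{cases}
(c-\omega)/c^2,&u,v\le c,\\
w(u)/c,&v\le c<u,\\
\frac{25}{16}u^2v^2,&u,v>c,\ uv\le1,\\
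0,&uv>1.
\end{cases}
\]
By the choice of $w$ and $\omega$, we have $\int_0^B\kappa(u,v)\,dv=1$ for all $u$.

We estimate the numerator in \eqref{variational}. The square $[0,c]^2$ contributes $c\sqrt{c-\omega}>0.4266$. The two adjacent rectangles contribute $\sqrt3\int_c^B\chi\sqrt w$. On $[c,B]$ the function $w$ is positive, increasing and concave, and $\chi$ is positive, decreasing and affine. Hence $\chi\sqrt w$ is concave. Its values at $\frac9{12},\frac{10}{12},\dots,\frac{16}{12}$ exceed
\[
0.6550,\ 0.7061,\ 0.7415,\ 0.7663,\ 0.7835,\ 0.7951,\ 0.8021,\ 0.8055.
\]
By the trapezoidal rule, the rectangles contribute more than $0.7685$. On the remaining region the integrand is a polynomial, and we get
\[
\frac54\int_c^B\Big(\frac{5u}4-\frac{u^2}3\Big)\Big(\frac5{8u^2}-\frac1{9u^3}-\frac{39}{128}\Big)du>0.1284.
\]
The denominator is $\frac74-\big(\frac{29}{36}\big)^3<1.2273$. So the right side of \eqref{variational} exceeds $1.3235/1.2273>1.078$.
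\end{proof}

\section{Other Dirichlet-Bohr radii}

\noindent The example in \cite{CDGMS} involves only primes up to $\sqrt x$, whereas ours uses primes up to $\frac43\sqrt x$. The same tools show that the larger primes cannot be avoided.

\begin{example}
Let $J_x$ be the set of integers $n\le x$ with no prime factor greater than $\sqrt x$. For all large $x$,
\[
0.828\,\frac{\sqrt[4]{\log x}}{x^{1/8}}\le L(J_x)\le0.841\,\frac{\sqrt[4]{\log x}}{x^{1/8}}.
\]
In particular, $L(J_x)\ge1.02\,L(x)$.
\end{example}

\noindent Here the $2$-homogeneous polynomials are all quadratic forms in $n\sim N$ variables. Let $S_n$ be the least constant with $\sum|b_{ij}|\le S_n\|P\|$ for these forms. The Fourier matrix gives $S_n\ge\sqrt n$. Proposition~\ref{tool}, with the single pair $(\alpha_2,q_2)$ and $Y_{ij}=\overline{\sgn b_{ij}}/\sqrt n$, gives
\[
S_n\le(1+o(1))(0.6\cdot0.4994\,\pi)^{-1/2}\sqrt n.
\]
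The proof of Proposition~\ref{reduction} applies unchanged to $J_x$ and yields $L(J_x)\sim S_n^{-1/2}$. The assertion follows, since $(0.3\cdot0.4994\,\pi)^{1/4}>0.828$ and $2^{-1/4}<0.841$.

\medskip
We end with the question left open. Let $\sigma_0$ be the supremum of the right side of \eqref{variational} over all $B$, $\chi$ and $\kappa$. We have shown that $1.078\le\sigma_0\le1.133$ and that
\[
L(x)\le\big((2\sigma_0^2)^{-1/4}+o(1)\big)\frac{\sqrt[4]{\log x}}{x^{1/8}}.
\]
We do not know whether this is an asymptotic equality.

\begin{thebibliography}{99}

\bibitem{BCQ} R.~Balasubramanian, B.~Calado and H.~Queff\'elec, \emph{The Bohr inequality for ordinary Dirichlet series}, Studia Math. 175 (2006), 285--304.

\bibitem{BPS} F.~Bayart, D.~Pellegrino and J.~B.~Seoane-Sep\'ulveda, \emph{The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$}, Adv. Math. 264 (2014), 726--746.

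\bibitem{BLM} M.~Bayati, M.~Lelarge and A.~Montanari, \emph{Universality in polytope phase transitions and message passing algorithms}, Ann. Appl. Probab. 25 (2015), 753--822.

\bibitem{BK} H.~P.~Boas and D.~Khavinson, \emph{Bohr's power series theorem in several variables}, Proc. Amer. Math. Soc. 125 (1997), 2975--2979.

\bibitem{Bo} H.~Bohr, \emph{A theorem concerning power series}, Proc. London Math. Soc. (2) 13 (1914), 1--5.

\bibitem{CDGMS} D.~Carando, A.~Defant, D.~Garc\'{\i}a, M.~Maestre and P.~Sevilla-Peris, \emph{The Dirichlet-Bohr radius}, Acta Arith. 171 (2015), 23--37; arXiv:1412.5947.

\bibitem{DFOOS} A.~Defant, L.~Frerick, J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es and K.~Seip, \emph{The Bohnenblust-Hille inequality for homogeneous polynomials is hypercontractive}, Ann. of Math. (2) 174 (2011), 485--497.

\bibitem{DJT} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

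\bibitem{DLS} R.~Dudeja, Y.~M.~Lu and S.~Sen, \emph{Universality of approximate message passing with semi-random matrices}, arXiv:2204.04281.

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem{GJKP} N.~Gorini, C.~Jones, D.~Kunisky and L.~Pesenti, \emph{Universality of first-order methods on random and deterministic matrices}, arXiv:2604.11729.

\bibitem{Ha} U.~Haagerup, \emph{A new upper bound for the complex Grothendieck constant}, Israel J. Math. 60 (1987), 199--224.

\bibitem{Ka} J.-P.~Kahane, \emph{Sur les polyn\^omes \`a coefficients unimodulaires}, Bull. London Math. Soc. 12 (1980), 321--342.

\bibitem{Mo} A.~Montanari, \emph{Optimization of the Sherrington-Kirkpatrick Hamiltonian}, Proc. 60th IEEE Symposium on Foundations of Computer Science (2019), 1417--1433.

\end{thebibliography}

\end{document}
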